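\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{Enumeration of closed lambda-terms\\ with arbitrary binding multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find an asymptotic equivalent for the number of all closed lambda-terms of size $n$, where
variables, abstractions and applications have size one. It is a special case of a single formula
for the number of closed terms in which every abstraction binds a number of variables taken from a
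prescribed set, finite or infinite, which contains an integer greater than one. The formula is
explicit up to a positive constant factor and has a power-saving error term. It contains the known
results on $BCI(p)$- and $BCK(p)$-terms for fixed $p\ge2$, and for $BCK(p)$-terms it holds
uniformly in $2\le p\le\infty$. For a random closed term we deduce the asymptotic distribution of
the largest number of variables bound by one abstraction, and a Gaussian limit law for the number
of abstractions.
\end{abstract}

\section{Introduction}

The lambda-calculus is the basic model of functional programming, and any study of a typical
program in this model begins with counting terms. A \emph{lambda-term} is a variable $x$, an
\emph{application} $(T_1*T_2)$ of two terms, or an \emph{abstraction} $\lambda x.T$, which binds
the free occurrences of $x$ in $T$. It is \emph{closed} if no free occurrence remains. We identify
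terms which differ only in the names of their bound variables. The \emph{size} of a term is the
total number of its variable occurrences, applications and abstractions.

Bodini, Gardy, Gittenberger and Jacquot \cite{BGGJ13} determined the asymptotic number of
$BCI(p)$-terms, the closed terms in which each abstraction binds exactly $p$ occurrences. Their
motivation was the number $\lambda_n$ of all closed terms of size $n$, for which they obtained an
upper and a lower bound differing by a factor of about $(3/2)^n$. They also pointed out that one
could approach $\lambda_n$ through $BCK(p)$-terms (at most $p$ occurrences per abstraction) if
these could be counted uniformly in $p$.

Our aim is to extend their theorem on $BCI(p)$-terms from the set $\{p\}$ to an arbitrary set of
permitted multiplicities. The result, Theorem~\ref{main}, is uniform enough to treat all the
classes $BCK(p)$, $p\ge2$, at once. When every multiplicity is permitted it gives
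\begin{equation}\label{intro}
\lambda_n\sim C\,\frac{(\log n)^{3/16}}{n^{11/16}}\left(\frac{4n}{e\omega}\right)^{n/2}
\exp\left(\frac n{2\omega}+\frac{\omega-2}2\sqrt{\frac n\omega}\,\right),
\qquad\text{where }\omega e^\omega=4n
\end{equation}
and $C$ is a positive constant.

The paper is organized as follows. Section~\ref{notation} introduces the classes of terms and some
auxiliary functions, and Section~\ref{recsec} sets up a recurrence relation. In
Section~\ref{asysec} we solve this recurrence asymptotically. Section~\ref{closed} contains the
proof of \eqref{intro} and two limit theorems for random closed terms. Some remaining questions are
collected in Section~\ref{concl}.

The classes $BCI(1)$ and $BCK(1)$ were enumerated by Bodini, Gardy and Jacquot \cite{BGJ13}. After
\cite{BGGJ13}, Bodini and Gittenberger \cite{BG14} treated $BCK(2)$. The closest earlier result is
due to Bodini \cite{Bo26a}, who recently found the asymptotic number of $BCK(p)$-terms for every
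fixed $p\ge2$. His proof applies the saddle point method to the Borel transform of a linearized
equation. It relies on a linear differential equation of finite order, and hence on the
multiplicities being bounded. Terms of bounded unary height are counted in \cite{BGG11}. For the
model in which variables have size zero, bounds and recurrences are given in \cite{DGKRTZ13,GL13}.
We know of no earlier asymptotic equivalent for $\lambda_n$.

We take from \cite{BGGJ13} the decomposition of terms, and from \cite{BGGJ13,BG14,Bo26a} the idea
that the quadratic term of the recurrence only affects a constant factor. As in \cite{Bo26a}, this
requires an a priori upper bound. Our approximate solution is a discrete version of the classical
WKB approximation. Convergence is proved by a Dirichlet form estimate of the kind used for Markov
chains. WKB expansions and backward Markov chains have been applied to other questions on linear
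terms in \cite{Bo26b,Bo26c}.

\section{Notation and basic facts}\label{notation}

As in \cite{BGGJ13}, we view a closed term as a Motzkin tree in which every leaf receives a
\emph{pointer} from one of its unary ancestors. Leaves, unary nodes and binary nodes stand for
variables, abstractions and applications, so the size is the number of nodes. The
\emph{multiplicity} of a unary node is the number of its pointers. A unary node of multiplicity
zero is called \emph{void}.

\begin{definition}
For a set $\cP$ of nonnegative integers, a \emph{$\cP$-term} is a closed term all of whose
multiplicities lie in $\cP$. More generally, let $w=(w_p)_{p\ge0}$ be a sequence of nonnegative
numbers. The \emph{weight} of a closed term is the product of the numbers $w_p$ over its unary
nodes, $p$ being the multiplicity of the node. We write $a_n$ for the total weight of the closed
terms of size $n$, and $g_n$ for the total weight of those without void nodes.
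\end{definition}

If $w$ is the indicator sequence of $\cP$, then $a_n$ counts $\cP$-terms. The sets $\{p\}$,
$\{0,\dots,p\}$ and $\{0,1,2,\dots\}$ give $BCI(p)$, $BCK(p)$ and the class $BCK(\infty)$ of all
closed terms. Put
\[
d=\gcd\{2p+1:\ p\ge1,\ w_p>0\},\qquad \cN=\{n\ge1:\ n\equiv-1 \bmod d\}.
\]

\begin{fact}\label{size}
A closed term with multiplicities $p_1,\dots,p_k$ has size $\sum_i(2p_i+1)-1$. Hence $g_n=0$ unless
$n\in\cN$. Any positive integers $p_1,\dots,p_k$ occur as the multiplicities of a closed term:
combine $k$ terms with one abstraction each by applications.
\end{fact}

The next definition only serves to express uniformity.

\begin{definition}
Let $B\ge2$ be an integer and $F=\{p:\ 1\le p\le B,\ w_p\ge1/B\}$. We call $w$ \emph{$B$-regular}
if
\begin{itemize}
\item $w_p\le B$ for all $p$, and either $w_0=0$ or $w_0\ge1/B$;
\item $F$ contains an integer $\ge2$, and $\gcd\{2p+1:p\in F\}=d$.
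\end{itemize}
\end{definition}

\begin{fact}
Every bounded sequence with $w_p>0$ for some $p\ge2$ is $B$-regular for some $B$. The sequences
belonging to $BCK(p)$, $2\le p\le\infty$, are all $2$-regular and have $d=1$.
\end{fact}

From now on $w$ is $B$-regular. \emph{All implied constants, and the meaning of ``large'', depend
on $B$ only.} We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$. Define
\[
V(u)=\sum_{p\ge1}w_p\frac{u^p}{p!},\qquad W(u)=w_0+V(u),\qquad
S(u)=\frac12\int_0^u yV(y)V'(y)\,dy .
\]
For $x>0$ let $t=t(x)$ be the positive solution of $tV(t)^2=2x$, and set
\[
v=v(x)=V(t),\qquad \eps=\eps(x)=t^{3/2}x^{-1/2},\qquad \pi_x(p)=\frac{w_pt^p}{p!\,v}\quad(p\ge1).
\]
Thus $\pi_x$ is a probability distribution. Let $\mu\ge1$ be its mean, $\sigma^2$ its variance and
$\kappa$ its third central moment, and let $\nu=1+2\mu\ge3$. The operator $t\,d/dt$ maps $\log V$
to $\mu$, $\mu$ to $\sigma^2$, and $\sigma^2$ to $\kappa$. Therefore, as functions of $x$,
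\begin{equation}\label{der}
\frac{t'}t=\frac1{x\nu},\quad \frac{v'}v=\frac\mu{x\nu},\quad \mu'=\frac{\sigma^2}{x\nu},\quad
(\sigma^2)'=\frac\kappa{x\nu},\quad \frac{\partial\pi_x(p)}{\partial x}=\frac{p-\mu}{x\nu}\,\pi_x(p).
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] We have $t(1)\asymp v(1)\asymp1$, and for $0<x\le y$
\[
1\le \frac{t(y)}{t(x)}\le\Bigl(\frac yx\Bigr)^{1/3}\le\frac{v(y)}{v(x)}\le\Bigl(\frac yx\Bigr)^{1/2}.
\]
\item[(ii)] For large $x$ we have $\log x=O(t)$, $t=O(x^{1/5})$ and
\[
\eps=O(x^{-1/5}),\quad \frac tv\asymp\eps,\quad \frac1{v^3}\asymp\frac\eps x,\quad
\frac{t^4}{x^2}=O\Bigl(\frac\eps x\Bigr),\quad \sum_{n\ge x}\frac{\eps(n)}n=O(\eps).
\]
\item[(iii)] There is a constant $b$ such that, with $L(x)=\lceil b\,t(x)\rceil$ and $x$ large,
$\sum_{p>L(x)}p^3\pi_x(p)\le x^{-10}$. Moreover $\nu=O(t)$, $\sigma^2=O(t\nu)$ and
$\kappa=O(t^2\nu)$.
\end{enumerate}
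\end{lemma}

\begin{proof}
Regularity gives $\min(u^2,u^B)/(B\cdot B!)\le V(u)\le B(e^u-1)$. This implies the bounds for
$t(1)$, $v(1)$ and $t(x)$. The inequalities in (i) follow from \eqref{der}, since $1/\nu\le1/3$ and
$1/3\le\mu/\nu<1/2$. The first four displayed relations in (ii) follow from $v^2=2x/t$ and
$t=O(x^{1/5})$. As $\pi_x(1)=O(t/v)\to0$, we have $\mu\ge3/2$ for large $x$. Then
$x\eps'/\eps=3/(2\nu)-1/2\le-1/8$, which gives the last relation.

For $p>bt$ we have $t^p/p!\le(et/p)^p\le(e/b)^p$. Since $\log x=O(t)$, the tail bound holds if $b$
is large enough. It yields $\mu=O(t)$ and $\sum_pp^k\pi_x(p)=O(t^{k-1}\mu)$ for $k=2,3$, and (iii)
follows.
\end{proof}

\section{A recurrence relation for various classes of closed terms}\label{recsec}

The following proposition is the decomposition of \cite[Section~3]{BGGJ13}, written with weights
and in terms of coefficients. We include the short proof. Note that $g_0=g_1=0$.

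\begin{prop}\label{recprop}
Let $g^\circ_{2p}=\frac{w_p}p\binom{2p-2}{p-1}$ for $p\ge1$, let $g^\circ_n=0$ for odd $n$, and let
$R_{n,p}=\prod_{i=1}^p2(n-1-2i)$. Then for $n\ge1$
\begin{align}
g_n&=g_n^\circ+\sum_{i+k=n-1}g_ig_k+\sum_{3\le 2p+1<n}\frac{w_p}{p!}R_{n,p}\,g_{n-2p-1},\label{rec}\\
a_n&=\sum_{k=1}^n\binom{n-1}{k-1}w_0^{n-k}g_k.\label{void}
\end{align}
\end{prop}

\begin{proof}
Consider a closed term of size $n$ without void nodes. A binary root gives the quadratic term.
Suppose that the root is unary with multiplicity $p$, and colour its $p$ leaves red. Every other
unary node lies above a leaf which is not red. So if all leaves are red, the root is followed by a
binary tree, and these terms give $g^\circ_n$.

Otherwise each maximal subtree having only red leaves is a binary tree whose parent is a binary
node. Delete the root and these subtrees, and suppress their parents. What remains is a closed term
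of size $m=n-2p-1$ without void nodes. To reverse the construction, insert above each of its $m$
nodes a possibly empty path of binary nodes, each carrying a binary tree with red leaves on its left
or on its right. Binary trees, counted by leaves, have the generating function
$(1-\sqrt{1-4z})/2$, so one such path has the generating function $(1-4z)^{-1/2}$. The number of
possibilities is therefore $[z^p](1-4z)^{-m/2}=R_{n,p}/p!$. This proves \eqref{rec}.

Every closed term arises exactly once from a term without void nodes by inserting a possibly empty
chain of void nodes above each node. This proves \eqref{void}.
\end{proof}

\section{The asymptotic number of $\cP$-terms}\label{asysec}

We shall compare $g_n$ with $\Phi(n)$, where
\[
\Phi(x)=A(x)e^{H(x)},\qquad A(x)=v^{-3/2}\nu^{-1/2},\qquad
H(x)=\int_0^x\log v(y)\,dy=x\log v-S(t).
\]
The integral converges by Lemma~\ref{basic}(i), and its value follows from an integration by parts.
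Equation~\eqref{der} gives
\begin{equation}\label{HA}
H'=\log v,\qquad H''=\frac1{2x}\Bigl(1-\frac1\nu\Bigr),\qquad
(\log A)'=-\frac1x\Bigl(\frac34-\frac3{4\nu}+\frac{\sigma^2}{\nu^2}\Bigr).
\end{equation}
Differentiating again and using Lemma~\ref{basic}(iii), we get for large $x$
\begin{equation}\label{HA2}
H'''=O(t/x^2),\qquad(\log A)'=O(t/x),\qquad(\log A)''=O(t^2/x^2).
\end{equation}
We also note that $A(x)=O(1)$ and $1/A(x)=O(x)$ for $x\ge1$. Throughout this section $j$ stands for
$2p+1$, and sums over $p$ are restricted to $p\ge1$ with $w_p>0$.

\subsection{The linear part of the recurrence}

\begin{lemma}\label{crude}
Let $G$ be continuously differentiable on $[1,n]$, with $G'(n)-G'(y)\le\frac12\log(n/y)$. Then for
$3\le j<n$
\[
\frac{w_p}{p!}R_{n,p}\,e^{G(n-j)-G(n)}\le\sqrt{\frac n{n-1}}\;\pi_n(p)\bigl(v(n)e^{-G'(n)}\bigr)^j.
\]
\end{lemma}

\begin{proof}
We have $G(n-j)-G(n)\le-jG'(n)+\frac12\int_{n-j}^n\log(n/y)\,dy$. Since $\log(n/y)$ is decreasing,
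\[
\log\frac{R_{n,p}}{(2n)^p}=-\sum_{i=1}^p\log\frac n{n-1-2i}\le-\frac12\int_{n-j}^{n-1}\log\frac ny\,dy .
\]
Add these inequalities and use $w_p(2n)^p/p!=\pi_n(p)v(n)^j$.
\end{proof}

The coefficients of the linear part of \eqref{rec}, after division by $\Phi$, are
\[
q_{n,p}=\frac{w_p}{p!}R_{n,p}\frac{\Phi(n-j)}{\Phi(n)}\qquad(3\le j<n).
\]
The next lemma shows that they nearly form a probability distribution. The function $H$ is chosen
to achieve this to first order, and the factor $A$ removes the second order term.

\begin{lemma}\label{linear}
For large $n$, with $L=L(n)$, $t=t(n)$ and $\eps=\eps(n)$,
\[
\sum_{p>L}q_{n,p}=O(n^{-9}),\qquad \sum_{p\le L}q_{n,p}=1+O\Bigl(\frac\eps n\Bigr),\qquad
\sum_{p\le L}|q_{n,p}-\pi_n(p)|=O\Bigl(\frac tn\Bigr).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{crude} with $G=H$ and the bounds for $A$ give $q_{n,p}=O(n\pi_n(p))$. Hence the first
claim follows from Lemma~\ref{basic}(iii).

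Let $p\le L$, so that $j=O(t)$. By Taylor's formula, \eqref{HA} and \eqref{HA2},
\begin{align*}
\log\frac{R_{n,p}}{(2n)^p}&=-\frac{j^2+2j-3}{4n}+O\Bigl(\frac{t^3}{n^2}\Bigr),\\
\log\frac{\Phi(n-j)}{\Phi(n)}&=-j\log v+\frac{j^2}{4n}\Bigl(1-\frac1\nu\Bigr)
+\frac jn\Bigl(\frac34-\frac3{4\nu}+\frac{\sigma^2}{\nu^2}\Bigr)+O\Bigl(\frac{t^4}{n^2}\Bigr).
\end{align*}
Consequently
\[
q_{n,p}=\pi_n(p)\Bigl(1+\frac{\xi_j}n+O\Bigl(\frac{t^4}{n^2}\Bigr)\Bigr),\qquad
\xi_j=\frac{j+3}4-\frac{j^2+3j}{4\nu}+\frac{j\sigma^2}{\nu^2},
\]
where we used $\xi_j=O(t^2)$. Under $\pi_n$ the mean of $j$ is $\nu$ and the mean of $j^2$ is
$\nu^2+4\sigma^2$. Therefore
\[
\sum_{p}\pi_n(p)\xi_j=\frac{\nu+3}4-\frac{\nu^2+4\sigma^2+3\nu}{4\nu}+\frac{\sigma^2}\nu=0,\qquad
\sum_{p}\pi_n(p)|\xi_j|=O\Bigl(\nu+\frac{\sigma^2}\nu\Bigr)=O(t).
\]
The terms $p>L$ contribute $O(n^{-10})$ to these sums and to $\sum_p\pi_n(p)=1$. Since
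$t^4/n^2$ is both $O(\eps/n)$ and $O(t/n)$, the other two claims follow.
\end{proof}

\subsection{The quadratic term}

We first prove an upper bound which loses an exponential factor. All that matters about the number
$6/5$ below is that it lies between $1$ and $2^{1/3}$.

\begin{lemma}\label{apriori}
We have $g_n=O\bigl((6/5)^ne^{H(n)}\bigr)$ for $n\ge1$.
\end{lemma}

\begin{proof}
Let $Z>1$ be a constant to be chosen and $G(x)=\int_0^x\log\max\bigl(Z,\frac65v(y)\bigr)\,dy$. By
Lemma~\ref{basic}(i), $G$ is convex, satisfies the hypothesis of Lemma~\ref{crude}, and
$G(x)\le H(x)+x\log\frac65+O(1)$ once $Z$ is fixed. So it suffices to show by induction that
$g_n\le n^{-2}e^{G(n)}$. We divide the three terms on the right of \eqref{rec} by $n^{-2}e^{G(n)}$.

The first term gives at most $Bn^2(2/Z)^n$. For $i+k=n-1$, convexity and $G(0)=0$ imply
$G(i)+G(k)\le G(n-1)\le G(n)-\log Z$. Thus the second term gives at most
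$Z^{-1}n^2\sum_{i,k\ge1,\,i+k=n-1}(ik)^{-2}$, which is at most an absolute constant times $1/Z$.
Both quantities are at most $1/6$ for all $n$ if $Z$ is large.

By Lemma~\ref{crude} the third term gives at most
\[
\sqrt{\frac n{n-1}}\ \max_{3\le j<n}\Bigl(\frac n{n-j}\Bigr)^2\rho^{\,j},\qquad
\rho=\min\Bigl(\frac56,\frac{v(n)}Z\Bigr).
\]
With $5/6$ in place of $\rho$ this expression tends to $(5/6)^3<2/3$. Hence it is at most $2/3$ for
$n\ge n_1$, where $n_1$ is an absolute constant. For $n<n_1$ it is at most $2/3$ if $Z$ is large.
The three contributions now add up to at most $1$.
\end{proof}

\begin{lemma}\label{bounded}
Let $u_n=g_n/\Phi(n)$. For large $n\in\cN$ we have $u_n\asymp1$ and
\begin{equation}\label{mean}
u_n=\sum_{p\le L(n)}q_{n,p}u_{n-j}+O\Bigl(\frac{\eps(n)}n\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $U_n=\max_{m\le n}u_m$ and let $n$ be large. We claim that
\begin{equation}\label{quad}
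\frac1{\Phi(n)}\Bigl(g^\circ_n+\sum_{i+k=n-1}g_ig_k\Bigr)=O\Bigl(\frac{\eps(n)}n(1+U_{n-1})\Bigr).
\end{equation}
Note that $\eps(n)/n\ge n^{-3/2}$. As $g_n^\circ\le B2^n$ and $H(n)\ge\frac n3\log n-O(n)$, the term
$g^\circ_n$ is negligible. By symmetry we may assume $2\le i\le k$.

If $i\le8$, then $g_i=O(1)$, and $\Phi(k)/\Phi(n)=O(v(n)^{-i-1})$ by \eqref{HA} and \eqref{HA2}.
Since $i\ge2$, these terms contribute $O(v(n)^{-3}U_{n-1})=O(U_{n-1}\eps(n)/n)$.

If $i\ge9$, we use $H(n)\ge H(n-1)$ and Lemma~\ref{basic}(i) to get
\[
H(n)-H(k)-H(i)\ge\int_0^i\log\frac{v(k+y)}{v(y)}\,dy\ge\frac i3\log\frac{n-1}i .
\]
Bound $g_i$ by Lemma~\ref{apriori} and $g_k$ by $U_{n-1}\Phi(k)$. This gives
$g_ig_k/\Phi(n)=O(nU_{n-1}\beta_i^{\,i})$ with $\beta_i=\frac65(i/(n-1))^{1/3}<0.96$. We have
$\beta_i^{\,i}\le\beta_i^{\,9}\,0.96^{i-9}=O\bigl((i/n)^3\,0.96^i\bigr)$, so the sum over $i\ge9$ is
$O(U_{n-1}n^{-2})$. This proves \eqref{quad}.

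From \eqref{rec}, \eqref{quad} and Lemma~\ref{linear} we obtain
$1+U_n\le(1+O(\eps(n)/n))(1+U_{n-1})$ for large $n$. The series $\sum\eps(n)/n$ converges, and
$U_n=O(1)$ for bounded $n$ by Lemma~\ref{apriori}. Hence $U_n=O(1)$ for all $n$, and \eqref{mean}
follows.

For large $n\in\cN$, the number $n+1$ is a sum of numbers $2p+1$ with $p\in F$, because these
numbers have greatest common divisor $d$. So $g_n\ge B^{-n}$ by Fact~\ref{size}. For a large
constant $n_0$, the numbers $u_m$ with $m\in\cN\cap[n_0/2,n_0]$ are therefore bounded below by a
positive constant. For $n>n_0$ in $\cN$, the positivity of all terms in \eqref{rec} and
Lemma~\ref{linear} give
\[
u_n\ge\bigl(1-O(\eps(n)/n)\bigr)\min\{u_m:\ m\in\cN,\ n/2\le m<n\}.
\]
The product of these factors over $n>n_0$ is at least $1/2$ if $n_0$ is large. This proves the
lower bound.
\end{proof}

\subsection{Convergence}

By \eqref{mean}, $u_n$ is almost an average of earlier values. This does not yet exclude
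oscillations, since the average may be concentrated almost entirely on a single value of $p$. We
show that the small weights of the values $p\in F$ suffice to damp them. Let
\[
\Omega(N)=\sup\{|u_m-u_n|:\ m,n\in\cN,\ m,n\ge N\}.
\]

\begin{lemma}\label{osc}
For large $N$ we have $\Omega(2N)=O\bigl(\eps(N)^{1/2}\Omega(N)+\eps(N)\bigr)$.
\end{lemma}

\begin{proof}
All indices of $u$ in this proof belong to $\cN$. Write $t=t(N)$, $\eps=\eps(N)$,
$\Omega=\Omega(N)$ and $J=2L(4N)+1\asymp t$. For $N\le x\le4N$ we have $t(x)\asymp t$ and
$\eps(x)\asymp\eps$. For $n\ge N$ put $y_n=u_n-\inf_{m\ge N}u_m$, so that $0\le y_n\le\Omega$. Let
$I=\cN\cap[N+J,2N]$.

\emph{Step 1: a bound for the squared increments.} For $n\in I$, Lemmas~\ref{linear}
and~\ref{bounded} give
\[
y_n=\sum_{p\le L(n)}\pi_n(p)y_{n-j}+e_n,\qquad e_n=O\Bigl(\frac{t\Omega+\eps}N\Bigr).
\]
Expanding the square and using $\sum_{p\le L(n)}\pi_n(p)\le1$, we find
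\begin{equation}\label{square}
\sum_{p\le L(n)}\pi_n(p)(y_n-y_{n-j})^2\le\sum_{p\le L(n)}\pi_n(p)y_{n-j}^2-y_n^2+2y_ne_n .
\end{equation}
We sum this over $n\in I$. By \eqref{der}, $\partial\pi_x(p)/\partial x\le p\pi_x(p)/(x\nu)$. So the
total coefficient of $y_m^2$, $N\le m\le2N$, coming from the first sum on the right is at most
\[
\sum_{p:\,j\le J}\pi_{m+j}(p)\le1+\int_m^{m+J}\sum_p\frac{p\,\pi_x(p)}{x\nu}\,dx\le1+\frac J{2N}.
\]
The terms $-y_n^2$ cancel the summand $1$, except for at most $J$ values of $m$. Hence the sum of
\eqref{square} over $I$ is $O(t\Omega^2+\eps\Omega)$. For $p\in F$ and $n\in I$ we have
$p\le L(n)$, and $\pi_n(p)$ is at least a positive constant times $t(n)/v(n)\asymp\eps$. Thus
\begin{equation}\label{energy}
\sum_{n\in I}\sum_{p\in F}(u_n-u_{n-j})^2=O(t\Omega^2/\eps+\Omega).
\end{equation}

\emph{Step 2: a window on which $u$ is almost constant.} By B\'ezout's identity, $d$ is a sum of
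$O(1)$ numbers $\pm(2p+1)$ with $p\in F$. Hence $u_n-u_{n-d}$ is a sum of $O(1)$ differences
$\pm(u_m-u_{m-j})$ with $p\in F$ and $m=n+O(1)$. So the bound in \eqref{energy} also holds for the
sum of $(u_n-u_{n-d})^2$ over $4N/3\le n\le5N/3$. This range contains $\asymp N/t$ disjoint windows
of $J$ consecutive integers, and one of them carries a fraction $O(t/N)$ of the sum. For $m,m'$ in
this window, the Cauchy--Schwarz inequality gives
\[
(u_m-u_{m'})^2=O\Bigl(\frac{t^2}N\Bigl(\frac{t\Omega^2}\eps+\Omega\Bigr)\Bigr)=O(\eps\Omega^2+\eps^2),
\]
because $t^3/N=\eps^2$ and $\Omega=O(1)$.

\emph{Step 3: propagation.} If $n$ lies to the right of the window, then no index $n-j$ in
\eqref{mean} lies to the left of it. Indeed, $j\le J$ if $n\le4N$, and $j\le n/2$ if $n>4N$. By
\eqref{mean} and Lemma~\ref{linear}, $u_n$ differs by $O(\eps(n)/n)$ from a convex combination of
these values $u_{n-j}$. By induction, all $u_n$ with $n\ge2N$ lie within
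$O(\sum_{m\ge N}\eps(m)/m)=O(\eps)$ of the interval spanned by the values in the window.
\end{proof}

\begin{prop}\label{nonvoid}
There is a constant $K_0\asymp1$ such that $g_n=K_0\Phi(n)(1+O(\eps(n)))$ for large $n\in\cN$.
\end{prop}

\begin{proof}
Since $\Omega$ is bounded, Lemma~\ref{osc} gives $\Omega(2N)=O(\eps(N)^{1/2})$. A second application
gives $\Omega(4N)=O(\eps(N))$. Hence $u_n$ tends to a limit $K_0$ along $\cN$, with error
$O(\eps(n))$, and $K_0\asymp1$ by Lemma~\ref{bounded}.
\end{proof}

\subsection{The main theorem}

It remains to insert the void nodes.

\begin{theorem}\label{main}
Let $w$ be a bounded sequence of nonnegative numbers with $w_p>0$ for some $p\ge2$. Let
$\theta=\theta_n$ be the positive solution of
\[
\theta\,V(\theta)W(\theta)=2n .
\]
Then there is a constant $K=K(w)>0$ such that, as $n\to\infty$,
\begin{equation}\label{formula}
a_n=K\,\frac{W(\theta)^n\,e^{-S(\theta)}}{V(\theta)\sqrt{V(\theta)+2\theta V'(\theta)}}
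\left(1+O\Bigl(\frac{\theta^{3/2}}{n^{1/2}}\Bigr)\right).
\end{equation}
If $w_0=0$, then $n$ is restricted to $n\equiv-1\bmod d$, and $a_n=0$ for all other $n$. The error
term is always $O(n^{-1/5})$. For each $B$ the estimate is uniform over all $B$-regular sequences,
and $K$ lies between two positive constants depending only on $B$.
\end{theorem}

\begin{proof}
If $w_0=0$, then $a_n=g_n$ and $\theta=t(n)$, and the statement is Proposition~\ref{nonvoid}.

Let $w_0\ge1/B$, $r=V(\theta)/W(\theta)$ and $x=rn$. Then $\theta V(\theta)^2=2x$, so $\theta=t(x)$
and $V(\theta)=v(x)$. We write $v=v(x)$ and $\eps=\eps(x)$. As $n\to\infty$ we have $v\to\infty$ and
$1-r\asymp1/v$. In particular $x\ge n/2$ for large $n$, and $\eps\asymp\theta^{3/2}n^{-1/2}$. Define
$D(k)$ by
\[
H(k)=H(x)+(k-x)H'(x)+D(k)=k\log v-S(\theta)+D(k).
\]
Since $0\le H''(y)\le1/(2y)$,
\[
0\le D(k)\le\frac12\Bigl(k\log\frac kx-k+x\Bigr)\le\frac{(k-x)^2}{2x}\le\frac{(k-x)^2}n .
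\]
Let $X$ be a binomial random variable with parameters $n$ and $r$. Its mean is $x$ and its variance
is $s^2\asymp n/v\asymp\sqrt{n\theta}$. Equation~\eqref{void} becomes
\begin{equation}\label{expect}
a_n=W(\theta)^ne^{-S(\theta)}A(x)\;\EE\Bigl[\frac Xn\,\frac{A(X)}{A(x)}\,e^{D(X)}u_X\Bigr],
\end{equation}
where $X=0$ contributes nothing. The factor in front of the expectation is the fraction in
\eqref{formula}. We show that the expectation is $K_0/d+O(\eps)$.

The inequalities of Hoeffding and Bernstein \cite[Chapter~2]{BLM13} state that $\PP(|X-x|\ge y)$ is
at most $2\exp(-2y^2/n)$ and at most $2\exp(-y^2/(2s^2+2y/3))$. The first bound gives
$\EE e^{3D(X)/2}=O(1)$. The second gives a constant $b_1$ such that the event
$|X-x|>b_1s\sqrt{\log n}$ has probability at most $n^{-9}$. The random variable in \eqref{expect} is
$O(ne^{D(X)})$, so by H\"older's inequality this event contributes $O(n^{-2})$.

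On the complementary event, $D(X)=O(\log n/v)=O(\theta/v)=O(\eps)$ and $X-x=O(\sqrt n)$. Hence
$X/n=1+O(\eps)$, and $A(X)/A(x)=1+O(\theta/\sqrt n)=1+O(\eps)$ by \eqref{HA2}. Moreover
$u_X=K_0+O(\eps)$ if $X\in\cN$, and $u_X=0$ otherwise. Finally, for a $d$-th root of unity
$\zeta\ne1$ we have $|\EE\zeta^X|=|1-r+r\zeta|^n\le\exp(-(1-\operatorname{Re}\zeta)s^2)$. Thus
$\PP(X\in\cN)=1/d+O(n^{-2})$, and \eqref{formula} holds with $K=K_0/d$.
\end{proof}

\begin{remark}\label{cont}
On the $B$-regular sequences with $d=1$, the constant $K(w)$ is continuous with respect to termwise
convergence. Indeed, for fixed $n$ both $a_n$ and the fraction in \eqref{formula} are continuous in
$w$, and their quotient tends to $K(w)$ uniformly.
\end{remark}

\begin{remark}
For $BCI(p)$, $p\ge2$, we have $V(u)=W(u)=u^p/p!$ and $S(\theta)=pn/(2p+1)$. So for
$n\equiv-1\bmod 2p+1$ the number of terms is asymptotic to a constant times
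\[
n^{-3p/(4p+2)}\left(\frac{(2n/e)^p}{p!}\right)^{n/(2p+1)},
\]
which is \cite[Theorem~2]{BGGJ13}. For $BCK(p)$ with fixed $p\ge2$, the number $\theta$ has an
expansion in decreasing powers of $n^{1/(2p+1)}$. Inserting it into \eqref{formula} gives the formula
of \cite[Theorem~2(ii)]{Bo26a}, with the polynomial factor $n^{-3p/(4p+2)}$.
\end{remark}

\begin{remark}
The hypothesis that some $p\ge2$ is permitted cannot be dropped. For $\cP=\{1\}$ and $\cP=\{0,1\}$
the fraction in \eqref{formula} has the polynomial factor $n^{-1/2}$, whereas the correct one is
$n^{-1/6}$ by \cite{BGJ13}. These are the only other sets for which $\cP$-terms exist. Thus
Theorem~\ref{main} and \cite{BGJ13} together cover every set $\cP$.
\end{remark}

\section{Closed lambda-terms}\label{closed}

In this section $V$, $W$, $S$ and $\theta$ refer to the class of all closed terms:
\[
W(u)=e^u,\quad V(u)=e^u-1,\quad S(u)=\frac{2u-1}8e^{2u}-\frac{u-1}2e^u-\frac38,\quad
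\theta e^\theta(e^\theta-1)=2n .
\]
In particular $\theta\sim\frac12\log n$. We put $f(u)=nu-S(u)$, so that the numerator in
\eqref{formula} is $e^{f(\theta)}$, and $f'(\theta)=0$.

\subsection{The asymptotic behaviour of $\lambda_n$}

\begin{theorem}\label{closedthm}
Let $\omega>0$ be defined by $\omega e^\omega=4n$. There is a constant $C>0$ such that the number of
closed lambda-terms of size $n$ is
\[
\lambda_n=\frac{C}{\sqrt{1+\omega}}\Bigl(\frac\omega n\Bigr)^{11/16}\Bigl(\frac{4n}{e\omega}\Bigr)^{n/2}
\exp\left(\frac n{2\omega}+\frac{\omega-2}2\sqrt{\frac n\omega}+\frac1{16(1+\omega)}
+O\Bigl(\frac{(\log n)^{3/2}}{n^{1/2}}\Bigr)\right).
\]
\end{theorem}

\begin{proof}
Let $\theta_0=\omega/2$ and $E=e^{\theta_0}=2\sqrt{n/\omega}$. Since
$\theta e^{2\theta}(1-e^{-\theta})=\theta_0e^{2\theta_0}$, we have $\theta=\theta_0+O(1/E)$. Hence
the denominator in \eqref{formula} equals $e^{3\omega/4}\sqrt{1+\omega}\,(1+O(1/E))$. Furthermore,
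\begin{gather*}
f(\theta_0)=\frac n2\Bigl(\omega-1+\frac1\omega\Bigr)+\frac{\omega-2}2\sqrt{\frac n\omega}+\frac38,\\
f'(\theta_0)=\frac{\omega E}4,\qquad f''(\theta_0)=-\frac{(1+\omega)E^2}2\,(1+O(1/E)),
\end{gather*}
and $f'''(u)=O(\omega E^2)$ for $|u-\theta_0|\le1$. As $f'(\theta)=0$, Taylor's formula yields
\[
f(\theta)-f(\theta_0)=\frac{f'(\theta_0)^2}{2|f''(\theta_0)|}+O\Bigl(\frac\omega E\Bigr)
=\frac{\omega-1}{16}+\frac1{16(1+\omega)}+O\Bigl(\frac\omega E\Bigr).
\]
Insert this into \eqref{formula}, and use $e^\omega=4n/\omega$ and
$\omega/E=O((\log n)^{3/2}n^{-1/2})$.
\end{proof}

Since $\omega\sim\log n$, this proves \eqref{intro}.

\subsection{$BCK(p)$-terms for growing $p$}

Theorem~\ref{main} counts $BCK(p)$-terms with relative error $O(n^{-1/5})$, uniformly for
$2\le p\le\infty$. By Remark~\ref{cont}, the constants $K_p$ of these classes satisfy
$K_p\to K_\infty$. This allows us to find the range of $p$ in which $BCK(p)$ begins to exhaust the
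closed terms.

\begin{theorem}\label{maxthm}
Let $M_n$ be the largest multiplicity in a uniformly random closed term of size $n$, and let
$\gamma=3.591\dots$ be the solution of $\gamma\log\gamma=\gamma+1$. Then the proportion of
$BCK(p)$-terms among the closed terms of size $n$ is
\[
\PP(M_n\le p)=\exp\left(-\frac\gamma{2(\gamma^2-1)}\cdot\frac{e^\theta\theta^{p+1}}{(p+1)!}\right)+o(1)
\]
as $n\to\infty$, uniformly in $p$. In particular, $M_n/\log n\to\gamma/2$ in probability.
\end{theorem}

\begin{proof}
Put $\rho_p=e^\theta\theta^{p+1}/(p+1)!$. We have $\rho_p\ge e^\theta$ for $p+1\le\theta$, and
$\rho_p$ decreases for larger $p$. By Stirling's formula it passes through the value $1$ at
$p\sim\gamma\theta$, where $\rho_{p+1}/\rho_p\to1/\gamma$. As $\PP(M_n\le p)$ is monotone in $p$, it
suffices to consider sequences $p=p(n)$ for which $\rho_p$ stays between two positive constants.
Then $p\sim\gamma\theta$.

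Let $T(u)=\sum_{k>p}u^k/k!$, and let the index $p$ mark the quantities belonging to $BCK(p)$. Thus
$V_p=V-T$ and $W_p=W-T$. We have
\[
e^\theta T(\theta)\sim\frac\gamma{\gamma-1}\rho_p,\qquad
\frac{T(\theta-y)}{T(\theta)}\to e^{-\gamma y}\quad\text{for fixed }y\ge0,
\]
and $T(u),T'(u)=O(e^{-\theta})$ for $0\le u\le\theta+1$. It follows that the solution $\theta^*$ of
$\theta^*V_p(\theta^*)W_p(\theta^*)=2n$ satisfies $\theta^*=\theta+O(e^{-2\theta})$. Hence the
denominators in \eqref{formula} for $BCK(p)$ and $BCK(\infty)$ are asymptotically equal.

The function $f_p=n\log W_p-S_p$ has the derivative
\[
f_p'(u)=\frac{V_p'(u)}{2W_p(u)}\bigl(2n-uV_p(u)W_p(u)\bigr),
\]
which is $O(n|u-\theta^*|)$ between $\theta$ and $\theta^*$. So
$f_p(\theta^*)=f_p(\theta)+O(ne^{-4\theta})=f_p(\theta)+o(1)$. Integration by parts gives
$4S_p(u)=uV_p(u)^2-\int_0^uV_p^2$, and similarly for $S$. Therefore
\[
f_p(\theta)-f(\theta)=-\frac{nT(\theta)}{W(\theta)}+\frac{\theta V(\theta)T(\theta)}2
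-\frac12\int_0^\theta V(u)T(u)\,du+o(1).
\]
The first two terms cancel by the definition of $\theta$. By dominated convergence the integral is
\[
e^\theta T(\theta)\int_0^\theta(e^{-y}-e^{-\theta})\frac{T(\theta-y)}{T(\theta)}\,dy
\sim\frac\gamma{\gamma^2-1}\,\rho_p .
\]
The assertion now follows from Theorem~\ref{main} and $K_p\to K_\infty$.
\end{proof}

\subsection{The number of abstractions}

When variables have size zero, David et al.\ \cite{DGKRTZ13} showed that a random closed term has
of the order of $n/\log n$ abstractions. In the present model the weights in Theorem~\ref{main} give
a limit law.

\begin{theorem}
Let $Y_n$ be the number of abstractions in a uniformly random closed term of size $n$, and let
$m_n=n-2S(\theta)$. Then $m_n\sim n/\log n$, and $(Y_n-m_n)\log n/\sqrt{2n}$ converges in
distribution to a standard normal variable.
\end{theorem}

\begin{proof}
We have $m_n=\frac14e^{2\theta}+\frac12(\theta-2)e^\theta+\frac34\sim n/\log n$. For $|z|\le1/2$
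take $w_p=e^z$ for all $p$. These sequences are $2$-regular, and $\EE e^{zY_n}=a_n/\lambda_n$. The
logarithm of the numerator in \eqref{formula} is
\[
h(z)=nz+n\vartheta-e^{2z}S(\vartheta),\qquad\text{where }\vartheta=\vartheta(z)\text{ solves }
e^{2z}S'(\vartheta)=n .
\]
Thus $\vartheta(0)=\theta$, $\vartheta'(z)=-2S'(\vartheta)/S''(\vartheta)=O(1)$ and
$h'(z)=n-2e^{2z}S(\vartheta)$. In particular $h'(0)=m_n$. Uniformly for $|z|\le1/2$,
\[
h''(z)=4n\left(\frac{S'(\vartheta)}{S''(\vartheta)}-\frac{S(\vartheta)}{S'(\vartheta)}\right)
=4n\left(\frac\vartheta{1+2\vartheta}-\frac{2\vartheta-1}{4\vartheta}+O(e^{-\vartheta})\right)
\sim\frac{2n}{(\log n)^2}.
\]
Now let $z=y\log n/\sqrt{2n}$ with fixed real $y$. As $z\to0$, the denominator in \eqref{formula} and,
by Remark~\ref{cont}, the constant $K$ are asymptotically equal to their values at $z=0$. Hence
\[
\EE e^{z(Y_n-m_n)}\sim\exp\bigl(h(z)-h(0)-zh'(0)\bigr)\to e^{y^2/2}.
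\]
Convergence of moment generating functions near the origin implies convergence in distribution
\cite{Cu42}.
\end{proof}

\section{Conclusion and outlook}\label{concl}

The classes $BCI(p)$ and $BCK(p)$, $p\ge2$, and the class of all closed terms obey one and the same
asymptotic formula. Apart from the constant factor, a class enters it only through the exponential
generating function of its permitted multiplicities. For closed terms, the lower bound of
\cite{BGGJ13} turns out to have the correct exponential order, since Theorem~\ref{closedthm} gives
$\lambda_n^{1/n}\sim\sqrt{4n/(e\log n)}$. By Theorem~\ref{maxthm}, the $BCK(p)$-terms begin to make
up a positive proportion of the closed terms when $p$ is about $1.8\log n$.

Two questions are not answered here. First, the constant $K$ is obtained as a limit, as are the
constants in \cite{BGGJ13,Bo26a}, and we have no closed form for it. Second, our theorem does not
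cover the model of \cite{DGKRTZ13,GL13}, in which variables have size zero. There the number of
places available for grafting is not determined by the size, so \eqref{rec} would have to be
replaced by a recurrence in two parameters.

\end{document}
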